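# A quadratic Matsumoto theorem for Weyl groupoids, Coxeter groups and hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckenberger and Yamane proved that any two reduced words for an element of a Weyl groupoid are related by braid moves. The usual inductive proofs give a number of moves exponential in the length $\ell$. We show that $\frac52\binom{\ell}{2}$ moves suffice, in every Weyl groupoid and every Coxeter group, independently of the rank. This is optimal up to the factor $5/2$. Arbitrary words can be reduced by quadratically many moves that never increase the length. We also bound the number of relations needed between two given reduced words by a constant times the number of pairs of roots that they order differently. Finally, the Reiner–Roichman formula for the diameter of the graph of minimal galleries, which is false in general, holds up to the factor $21/4$ for every real central arrangement.

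## 1. Introduction

### Setting

A root system in the sense of Heckenberger and Yamane [HY, Def. 5] has a set $N$ of letters, acting transitively by involutions $a\mapsto i\triangleright a$ on a set of objects. Each object $a$ has a set of roots $R_a$ containing a basis $(\alpha_{i,a})_{i\in N}$ of a real vector space. The axioms are as follows.

- $R_a=R_a^+\cup-R_a^+$, where $R_a^+$ consists of the roots with nonnegative integer coordinates. The only roots proportional to $\alpha_{i,a}$ are $\pm\alpha_{i,a}$.
- There are linear isomorphisms $\sigma_{i,a}=\sigma_{i,i\triangleright a}^{-1}$ mapping $R_a$ onto $R_{i\triangleright a}$. They send $\alpha_{i,a}$ to $-\alpha_{i,i\triangleright a}$, and $\alpha_{j,a}$ into $\alpha_{j,i\triangleright a}+\mathbb N_0\alpha_{i,i\triangleright a}$ for $j\ne i$.
- For $i\ne j$, let $m_{i,j;a}$ be the number of positive roots in the span of $\alpha_{i,a},\alpha_{j,a}$. If it is finite, then $(ij)^{m_{i,j;a}}$ fixes $a$.

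The associated *Weyl groupoid* has generators $s_{i,a}\colon a\to i\triangleright a$, acting by the $\sigma_{i,a}$. Its defining relations give two operations on composable words. A *cancellation* deletes a factor $s_is_i$. A *braid move* replaces $s_is_js_i\cdots$ by $s_js_is_j\cdots$, both with $m_{i,j;a}<\infty$ factors. Commutations count as braid moves. We use the same terms for Coxeter groups with their standard root systems.

### Previous results

For Coxeter groups, Matsumoto [Ma] and Tits [Ti] proved that reduced words for the same element are related by braid moves. Tits also showed that every word can be reduced by braid moves and cancellations. Heckenberger and Yamane proved that a Weyl groupoid acts faithfully and satisfies Matsumoto's theorem [HY, Thms. 24, 29].

Their setting was later generalized by Dyer [Dy] and by Gorelik, Hinich and Serganova [GHS], who prove the theorem for "Matsumoto graphs". The analogue for arrangements and oriented matroids is due to Deligne, Salvetti and Cordovil–Moreira (see [RR, §2]). These theorems are qualitative. The standard proof uses its induction hypothesis twice and gives a bound of order $2^\ell$.

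Polynomial bounds are known for particular families.

- Autord and Dehornoy [AD] proved the bound $O(r^2\ell)$ in the symmetric group $S_r$.
- Reiner and Roichman [RR] found the exact diameter for the longest elements of types $A$ and $B$, and for supersolvable arrangements with a suitable base chamber. They also adapted their method to other elements.
- Central arrangements of rank three were settled by Cordovil (see [RR, §2]).
- Gaetz and Gao [GG] found the leading term for the longest element of type $D$.
- Billey, Chau and Liu [BCL] treat affine permutations, with commutations not counted.

Each finitely generated Coxeter group is CAT(0) [Mo] and so satisfies some quadratic isoperimetric inequality. That allows words to be lengthened, so it does not bound the number of moves in Matsumoto's theorem. I know of no earlier polynomial bound valid for all Coxeter groups or all Weyl groupoids.

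### New results

The *inversions* of $w$ are the positive roots made negative by $w^{-1}$. A reduced word for $w$ lists them in a definite order. Let $L_2(w)$ be the set of planes spanned by two inversions in which every positive root is an inversion. Thus $|L_2(w)|\le\binom{\ell(w)}2$.

**Theorem 1.** *Let $W$ be a Weyl groupoid or a Coxeter group, of any rank.*

*(a) Any two reduced words for an element $w$ of length $\ell$ are related by at most $\frac52\binom\ell2$ braid moves.*

*(b) More precisely, put $M=|L_2(w)|$. If $M=0$, the reduced word is unique. Otherwise the number of moves needed is at most*
$$M\Big(\tfrac52+2\Big\lceil\log_3\Big(\tbinom\ell2\big/M\Big)\Big\rceil\Big).$$

*(c) Every word of length $n$ can be turned into a reduced word by cancellations and at most $\frac32\binom n2$ braid moves. If it represents an identity element, then $\frac5{16}n^2$ braid moves suffice.*

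*Parts (a) and (c) also hold for paths in the Matsumoto graphs of* [GHS].

In $(\mathbb Z/2)^\ell$, reversing $s_1\cdots s_\ell$ takes $\binom\ell2$ moves. So (a) is optimal up to the factor $5/2$ for every $\ell$. The exponent is optimal even for one fixed Weyl group. In $D_\infty\times D_\infty$, interchanging two words of length $k$ from the two factors takes $k^2=\ell^2/4$ moves.

For reduced words $u,v$ of the same element, let $\kappa(u,v)$ be the number of pairs of inversions that they list in opposite orders. Let $\operatorname{Area}(u,v)$ be the least number of braid moves turning $u$ into $v$ when factors $s_is_i$ may be inserted and deleted freely.

**Theorem 2.** *In every Weyl groupoid and every Coxeter group, $\operatorname{Area}(u,v)\le15\,\kappa(u,v)$. If all finite $m_{i,j;a}$ are at most $m$, where $m\ge2$, then $\operatorname{Area}(u,v)\ge\kappa(u,v)/\binom m2$.*

The lower bound is the familiar counting argument (compare [AD]). The upper bound is the new part.

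Let $L_2$ be the set of codimension-two flats of a real central arrangement. Let $G_2$ be the graph of minimal galleries from a chamber to its opposite. Two galleries are adjacent if exactly one flat in $L_2$ has its hyperplanes crossed in different orders by them. Reiner and Roichman proved $\operatorname{diam}G_2\ge|L_2|$, and their main question was whether equality holds. Edman found an example with diameter $30$ and $|L_2|=28$ [RR, §1].

**Theorem 3.** *For every finite real central arrangement and every base chamber,*
$$|L_2|\le\operatorname{diam}G_2\le\tfrac{21}4|L_2|.$$

### Method

We represent a word by a broken line in the Tits cone and straighten it recursively. The convex hull of a piece with $s$ steps meets at most $s$ walls. Hence one straightening step on that piece costs at most $\binom s2$ braid moves, whatever the dimension. These costs form a geometric series.

Straight-line galleries and planar sweeps are classical tools for arrangements. Recursive subdivision of a polygon is a standard device for isoperimetric inequalities. Other borrowed ingredients are credited where they occur.

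## 2. The geometric theorem

Let $U\subset\mathbb R^d$ be open and convex, and let $\mathcal A$ be a finite set of affine hyperplanes. A *chamber* is a component of $U\setminus\bigcup\mathcal A$. A *flat* is a nonempty intersection of hyperplanes. A *ridge* is a flat of codimension two that meets $U$, and its hyperplanes are those containing it.

A *gallery* is a sequence of chambers in which consecutive chambers are separated by exactly one hyperplane. It is *minimal* if it crosses no hyperplane twice. A generic segment joins any two chambers by a minimal gallery, so the minimal galleries are exactly the shortest ones. A *cancellation* replaces $C,D,C$ by $C$.

Suppose the hyperplanes through $z\in U$ intersect in a ridge and there are $m$ of them. The $2m$ chambers with $z$ in their closure form a cycle. A *flip* replaces a subgallery going halfway around such a cycle by the other half. Flips are reversible and preserve endpoints and length.

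**Theorem 4.**

*(a) A gallery of length $n$ can be made minimal by cancellations and at most $\frac32\binom n2$ flips.*

*(b) A closed gallery of length $n$ can be made trivial by cancellations and at most $\frac5{16}n^2$ flips.*

*(c) Let $u,v$ be minimal galleries of length $\ell$ from $C$ to $D$, and put $B=\binom\ell2$. Suppose at most $M$ ridges have all their hyperplanes separating $C$ from $D$. Then $u$ and $v$ are related by at most*
$$M+2\sum_{j\ge0}\min\Big(M,\ \frac{B}{2\cdot3^j}\Big)\tag{1}$$
*flips.*

*(d) Suppose $u,v$ as in (c) cross exactly $\kappa$ pairs of hyperplanes in opposite orders. Then they are related by cancellations, their inverses, and at most $15\kappa$ flips.*

One may always take $M=B$, and then (1) equals $\frac52B$. If $0<M\le B$, split the sum at $K=\lceil\log_3(B/M)\rceil$. The terms with $j<K$ contribute at most $KM$, and the others at most $\frac34M$. So (1) is at most
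$$M\big(\tfrac52+2K\big).\tag{2}$$

## 3. Triangles and tetrahedra

Multiplying $U$ and all hyperplanes by $\mathbb R^3$ changes neither galleries nor flips, so assume $d\ge3$. Call a finite family of points of $U$ *generic* if any four or fewer are affinely independent and the following holds.

**(G)** For $k=1,2,3$, the convex hull of any $k$ or fewer of the points misses every flat of codimension $k$.

Generic points can be chosen one at a time in prescribed chambers. For (G), it suffices that the new point avoid the affine hull of $Y\cup Q$ whenever $Y$ is a flat of codimension $k$ and $Q$ consists of at most $k-1$ earlier points. Together with affine independence, this excludes finitely many proper affine subspaces.

In this section, all vertices of triangles and tetrahedra belong to a generic family. The segment from $p$ to $q$ then defines a minimal gallery $\langle p,q\rangle$. Let $f(p,q,r)$ be the number of ridges meeting the triangle $pqr$.

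**Lemma 5.** *The gallery $\langle p,q\rangle$ can be turned into $\langle p,r\rangle$ by $f(p,q,r)$ flips, interspersed with one end move for each step $D\to D'$ of $\langle q,r\rangle$, in order. If $p$ and $D$ are on the same side of the hyperplane between $D$ and $D'$, the end move appends the step $D\to D'$. Otherwise the current gallery ends with the step $D'\to D$, and the end move removes it.*

*Proof.* A ridge meeting the triangle misses its boundary by (G). It therefore meets the plane of the triangle in a single point, interior to the triangle. Call this point a *node*. By (G) with $k=3$, the hyperplanes through a node are exactly those containing its ridge. They cut the plane in distinct lines. There are $f(p,q,r)$ nodes, and every other point of the triangle lies on at most one hyperplane.

Move $x$ from $q$ to $r$ along the side $[q,r]$. The segment $[p,x]$ lies in no hyperplane, since $p$ lies in none. It defines a locally constant gallery, except at the finitely many positions where it contains a node or $x$ lies on a hyperplane.

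At an exceptional position, cut $[p,x]$ at points inside chambers so that each piece meets $\bigcup\mathcal A$ in just one point. For nearby positions of $x$, the corresponding cutting points stay in the same chambers. The changes in the different pieces can thus be carried out one after another. There are three cases.

- A piece containing a node passes from one side of the node to the other. Before and after, it crosses each line through the node once. This is a flip.
- If $x$ itself crosses a hyperplane, the last piece gains or loses its only crossing. This is the stated end move.
- The galleries of the other pieces do not change.

Each node lies on $[p,x]$ for exactly one $x$, which gives the count. ∎

**Lemma 6.**

*(a) The gallery $\langle p,q\rangle\langle q,r\rangle$ can be turned into $\langle p,r\rangle$ by cancellations and $f(p,q,r)$ flips.*

*(b) If $\langle p,q\rangle\langle q,r\rangle$ and $\langle p,q'\rangle\langle q',r\rangle$ are both minimal, they are related by $f(p,q,q')+f(r,q,q')$ flips.*

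*Proof.* (a) Apply Lemma 5, always following the current gallery by the unused part of $\langle q,r\rangle$. An appending end move leaves this concatenation unchanged. A removing end move is a cancellation.

(b) Apply Lemma 5 twice, to turn $\langle p,q\rangle$ into $\langle p,q'\rangle$ and $\langle r,q\rangle$ into $\langle r,q'\rangle$. Perform the two end moves belonging to each step of $\langle q,q'\rangle$ simultaneously. At each stage, follow the first gallery by the reverse of the second.

A hyperplane separating $q$ from $q'$ separates $p$ from one of them. It is therefore crossed by one of the two given minimal galleries, so it separates $p$ from $r$. Hence, of two simultaneous end moves, one appends a step and the other removes the same step. The concatenation is unchanged by them, and only the flips remain. ∎

**Lemma 7.** *Let $g$ be the number of ridges meeting the tetrahedron on the four points named in each statement.*

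*(a) The gallery $\langle q_0,q_1\rangle\langle q_1,q_2\rangle\langle q_2,q_3\rangle$ can be turned into $\langle q_0,q_3\rangle$ by cancellations and at most $g$ flips.*

*(b) If $\langle p,q\rangle\langle q,r\rangle$ and $\langle p,q'\rangle\langle q',r\rangle$ are both minimal, they are related by at most $g$ flips.*

*Proof.* Let $X$ be a ridge meeting the tetrahedron $T$, and put $L=X\cap\operatorname{aff}T$. Then $\dim L\ge1$, so $L$ meets the boundary of $T$. Whenever $L$ meets a face, it meets the plane of that face in a single point, interior to the face. Thus $L$ is a line, transversal to every face it meets, and these intersection points are endpoints of $L\cap T$. So $X$ meets at most two faces, and the sum of $f$ over the four faces is at most $2g$.

In each statement there are two procedures, using complementary pairs of faces. The cheaper one costs at most $g$.

For (a), apply Lemma 6(a) either to $q_0q_1q_2$ and then $q_0q_2q_3$, or to $q_1q_2q_3$ and then $q_0q_1q_3$.

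For (b), either use Lemma 6(b), or pass through $\langle p,r\rangle$ using Lemma 6(a) for $pqr$ and $pq'r$. In the second procedure all galleries are minimal. No cancellation occurs, so every step is reversible. ∎

## 4. Proof of Theorem 4

If $n$ is split into $k$ integer parts as equally as possible, every part $s$ satisfies
$$s-1\le(n-1)/k.\tag{3}$$

### Part (a)

Let the gallery be $C_0,\dots,C_n$, with $n\ge1$. Choose generic points $p_i\in C_i$. The gallery equals $\langle p_0,p_1\rangle\cdots\langle p_{n-1},p_n\rangle$.

For an interval $[a,b]$ of indices, let $h[a,b]$ count the ridges all of whose hyperplanes are crossed by $C_a,\dots,C_b$. A ridge is determined by any two of its hyperplanes, so
$$h[a,b]\le\binom{b-a}2.$$

A hyperplane not crossed by this subgallery has $p_a,\dots,p_b$ strictly on one side. Hence **every ridge meeting the convex hull of $p_a,\dots,p_b$ is counted by $h[a,b]$.**

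Form a tree of intervals, called *blocks*, with root $[0,n]$. Split a block of length at least three into three blocks of lengths as equal as possible. Split a block of length two into two blocks of length one.

Working from the leaves to the root, replace the part of the gallery belonging to each block $[a,b]$ by $\langle p_a,p_b\rangle$. Once its children have been treated, this takes cancellations and at most $h[a,b]$ flips, by Lemma 7(a) or Lemma 6(a).

By (3), a block at depth $j$ has length $s$ with $s-1\le(n-1)/3^j$. The lengths at any one depth sum to at most $n$. So depth $j$ costs at most $3^{-j}\binom n2$ flips. Summing over $j$, we reach $\langle p_0,p_n\rangle$ with at most $\frac32\binom n2$ flips.

### Part (b)

The length $n$ is even, and the cases $n\le2$ are trivial. For $n\ge4$, choose generic points $p_i\in C_i$ for $0\le i<n$, and put $p_n=p_0$. Split the gallery into four nearly equal parts and straighten each as in (a). By (3), this costs at most $\frac32\cdot\frac14\binom n2$ flips. The result has the form
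$$\langle q_0,q_1\rangle\langle q_1,q_2\rangle\langle q_2,q_3\rangle\langle q_3,q_0\rangle.$$

The original closed gallery crosses at most $n/2$ distinct hyperplanes. So Lemma 7(a) yields $\langle q_0,q_3\rangle\langle q_3,q_0\rangle$ with at most $\binom{n/2}2$ further flips. This gallery cancels completely. The total is at most $\frac3{16}n^2+\frac18n^2=\frac5{16}n^2$.

### Part (c)

Assume $\ell\ge2$, since otherwise $u=v$. Choose one generic family of points along both galleries, with a common first point $p$ and a common last point $r$. Split each gallery into two nearly equal halves, and straighten the four halves as in (a). By minimality, only flips occur.

We obtain minimal galleries $\langle p,q\rangle\langle q,r\rangle$ and $\langle p,q'\rangle\langle q',r\rangle$. A hyperplane not separating $C$ from $D$ has all four points on one side. By Lemma 7(b), the two galleries are therefore related by at most $M$ flips.

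Consider the blocks at depth $j$ in the two halves of one gallery, the halves having depth $0$. Their lengths $s$ satisfy
$$s-1\le\frac{\ell-1}{2\cdot3^j},\tag{4}$$
so their values of $h$ sum to at most $B/(2\cdot3^j)$.

By minimality, these blocks cross disjoint sets of hyperplanes, all separating $C$ from $D$. No ridge is counted by two of them, so the same sum is at most $M$. Adding over both galleries and all depths gives (1).

### Part (d)

Write $u=(C_t)$ and $v=(D_t)$, for $0\le t\le\ell$. Let $e(t)$ count the hyperplanes crossed in the first $t$ steps of $u$ but not in the first $t$ steps of $v$. Then $C_t$ and $D_t$ are at distance $2e(t)$. Also $e(0)=e(\ell)=0$ and $|e(t+1)-e(t)|\le1$. Extend $e$ piecewise linearly.

Suppose $H$ is crossed at step $i$ of $u$ and step $j$ of $v$. It contributes $\max(0,j-i)$ to $\sum_te(t)$. At least that many hyperplanes follow $H$ in $u$ and precede it in $v$. Hence
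$$\int_0^\ell e=\sum_te(t)\le\kappa.\tag{5}$$
This is an inequality of Diaconis and Graham [DG].

Set $t_0=0$ and $t_{i+1}=t_i+\max(1,e(t_i))$, until $\ell$ is reached. There is no overshoot, since $e(t)\le\ell-t$. Join $C_{t_i}$ to $D_{t_i}$ by a minimal gallery $r_i$. If $e(t_i)=0$ and $e(t_{i+1})=1$, choose $r_{i+1}$ to pass through $C_{t_i}=D_{t_i}$. Consider the closed galleries
$$\gamma_i=u|_{[t_i,t_{i+1}]}\;r_{i+1}\;\big(v|_{[t_i,t_{i+1}]}\big)^{-1}\;r_i^{-1}.$$

The galleries $u|_{[0,t_i]}\,r_i\,v|_{[t_i,\ell]}$ lead from $v$ to $u$. One passes from the $i$-th to the next by inserting $\gamma_i$ and cancelling. Inserting $\gamma_i$ is the reverse of contracting it, so it suffices to add up the costs of contracting the $\gamma_i$.

If $e(t_i)=0$, then $\gamma_i$ cancels without flips. Otherwise put $a=e(t_i)$ and $b=e(t_{i+1})\le2a$. Then $\gamma_i$ has length $4a+2b$. Since $e$ is $1$-Lipschitz and $t_{i+1}-t_i=a$,
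$$\int_{t_i}^{t_{i+1}}e\ \ge\int_0^a\max(y,\,b-y)\,dy=\frac{a^2}2+\frac{b^2}4\ \ge\ \frac{(4a+2b)^2}{48}.$$
The last inequality is equivalent to $(a-b)^2\ge0$. By (b), contracting $\gamma_i$ costs at most $\frac5{16}\cdot48=15$ times this integral. Now sum over $i$ and use (5). ∎

## 5. Proofs of Theorems 1 and 2

### From root data to galleries

Let $\Gamma$ be a connected graph with edges coloured by a finite set $I$, with at most one edge of each colour at each vertex. Suppose each vertex $x$ carries a basis $(\alpha_i^x)_{i\in I}$ of a real vector space $V$. Let $P_x$ be the closed cone spanned by this basis, let $\Phi$ be the set of all $\alpha_i^x$, and put
$$C_x=\{\xi\in V^*:\xi(\alpha_i^x)>0\text{ for all }i\}.$$
The *walls* are the hyperplanes $\alpha^\perp\subset V^*$, for $\alpha\in\Phi$. We assume:

- **(R1)** $\Phi\subset P_x\cup-P_x$ for all $x$, and $C_x\ne C_y$ for $x\ne y$.
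- **(R2)** If an $i$-edge joins $x$ and $y$, then $\alpha_i^y\in-\mathbb R_{>0}\alpha_i^x$, and $\alpha_j^y\in\mathbb R_{>0}\alpha_j^x+\mathbb R\alpha_i^x$ for $j\ne i$.
- **(R3)** If $x$ has no $i$-edge, then $\alpha_i^x\in P_y$ for all $y$.

The next lemma is a version of the standard convexity argument for the Tits cone (compare [Hu, §5.13] and [GHS, §5]).

**Lemma 8.** *Let $Y$ be a finite nonempty set of vertices, and let $U$ be the convex hull of $\bigcup_{x\in Y}C_x$. Then $U$ is open and meets only finitely many walls. The chambers of these walls in $U$ are the nonempty sets $U\cap C_x$. Two chambers are adjacent exactly when their vertices are. Every flip exchanges the two halves of a cycle in $\Gamma$ whose edges alternate between two colours.*

*Proof.* By (R1), no wall meets $C_x$, and distinct cones $C_x$ are disjoint. By (R2), the cones at the ends of an $i$-edge share a facet and lie on opposite sides of it. A wall separating them must contain that facet, so exactly one wall does. Hence any two cones are separated by finitely many walls. A wall meeting $U$ separates two cones indexed by $Y$, so finitely many walls meet $U$. The set $U$ is open because it is the convex hull of an open set.

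Let $\xi\in U$ lie on no wall. Choose $x$ minimizing the finite number of walls separating $\xi$ from $C_x$. Suppose $\xi(\alpha_i^x)<0$. Then $x$ has an $i$-edge, since otherwise (R3) would make $\alpha_i^x$ positive on $U$. Crossing this edge lowers the number, a contradiction. So $\xi\in C_x$, which identifies the chambers.

Let $z\in U\cap\overline{C_x}$, and put $J=\{j:z(\alpha_j^x)=0\}$. By (R1), the elements of $\Phi$ vanishing at $z$ are those in the span of $\{\alpha_j^x:j\in J\}$. Thus the walls through $z$ intersect in codimension $|J|$.

For $j\in J$, the form $\alpha_j^x$ takes both signs on $U$, so a $j$-edge joins $x$ to some $y$. By (R2), $z\in\overline{C_y}$, with the same set $J$. For $|J|=1$, this shows that adjacent chambers are joined by an edge. For $|J|=2$, it shows that the cycle around $z$ alternates between the two colours in $J$. ∎

### Weyl groupoids

We use three facts from [HY].

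- **(H1)** The map $\sigma_{i,a}$ changes the sign of no roots except $\pm\alpha_{i,a}$ (Lemma 12).
- **(H2)** The length of an element is the number of positive roots that it makes negative (Lemma 21(iii)).
- **(H3)** If $m_{i,j;a}$ is finite, each alternating word in $i,j$ of that length lists every positive root of the rank-two subsystem exactly once (Lemmas 15 and 17(i)).

Let $I$ be the finite set of letters in the words under consideration, and let $a$ be their target object. Put $V=\operatorname{span}\{\alpha_{i,a}:i\in I\}$. The vertices of $\Gamma$ are the elements $x\colon b\to a$ that can be written with letters in $I$. An $i$-edge joins $x$ to $xs_{i,i\triangleright b}$. Put $\alpha_i^x=x(\alpha_{i,b})$. Words in $I$ with target $a$ are then the paths starting at the identity.

Condition (R2) and the first half of (R1) follow directly from the axioms, and (R3) is vacuous.

By (H2), $\ell(x^{-1}y)$ counts the pairs $\pm\beta$ in $R_a$ for which $x^{-1}\beta$ and $y^{-1}\beta$ have opposite signs. By (H1), all such roots lie in $\pm\Phi$. Each wall corresponds to exactly one pair of roots. Therefore
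$$\ell(x^{-1}y)=\#\{\text{walls separating }C_x\text{ from }C_y\}.$$
This proves the second half of (R1). It also shows that a word is reduced exactly when its path crosses no wall twice. The walls crossed by a reduced word correspond, in order, to its inversions.

Apply Lemma 8 with $Y$ the set of vertices visited by the given words. Consider a cycle of length $2m$ around a ridge, with colours $i,j$. Let $x\colon b\to a$ be a vertex of the cycle. Both $\alpha_i^x$ and $\alpha_j^x$ are negative on the opposite chamber. So every root in their span changes sign between these two chambers, and hence lies in $\pm\Phi$. This has two consequences.

1. We have $m=m_{i,j;b}$. Thus every flip is a braid move.
2. A ridge all of whose walls are crossed by a reduced word for $w$ is the annihilator of a plane in $L_2(w)$.

Cancellations of galleries are cancellations of words. Theorem 1 now follows from Theorem 4(a)–(c) and the estimate (2). The upper bound in Theorem 2 follows from Theorem 4(d).

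For the lower bound, enlarge $I$ to contain the letters of a given derivation from $u$ to $v$. Fix two walls $H,K$. From the sequence of walls crossed by a word, delete all other walls. Read the result in the infinite dihedral group $\langle H,K\mid H^2,K^2\rangle$.

This element is unchanged by inserting or deleting $s_is_i$. By (H3), a braid move can change it only if both $H$ and $K$ are among the at most $m$ walls involved in the move. So one move affects at most $\binom m2$ pairs. Since $HK\ne KH$, each of the $\kappa(u,v)$ oppositely ordered pairs must be affected at least once.

### Coxeter groups and Matsumoto graphs

For a Coxeter group, use the standard geometric representation. The argument above never used integrality of the coordinates. The other properties of roots that it used, including (H1)–(H3), are classical [Hu, Ch. 5]. So the same proof applies.

For a Matsumoto graph, choose a vector on each root ray and use the edge colouring of [GHS, §5.1]. Conditions (R1)–(R3) follow from the axioms and basic lemmas in [GHS, §§2.2–2.3]. Braid moves there exchange the halves of two-coloured cycles. Lemma 8 and Theorem 4 therefore give parts (a) and (c) of Theorem 1. ∎

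## 6. Proof of Theorem 3

The lower bound is in [RR, §3]. A flip changes the crossing order at exactly one flat of $L_2$, so it is an edge of $G_2$. Apply Theorem 4(c) with $U$ the whole space, $\ell=n$ the number of hyperplanes, and $M=|L_2|$.

In rank at most two, the diameter equals $M\in\{0,1\}$. Assume the rank is at least three. Let $X_0\in L_2$ lie on the largest number $\mu<n$ of hyperplanes.

**Case 1: $\mu\le2n/3$.** Project the normal vectors generically to $\mathbb R^3$, preserving the linear independence of every independent pair and triple. In a suitable affine chart we obtain $n$ points of the real plane. They span exactly $M$ lines, and at most $2n/3$ of them are collinear.

Let $t_i$ count the lines containing exactly $i\ge2$ of the points. For such a point set, the inequalities of Langer [La, Prop. 11.3.1] and Melchior state that
$$\sum_i i\,t_i\ge\frac{n(n+3)}3,\qquad\sum_i(3-i)\,t_i\ge3.$$
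Adding them gives $M\ge n^2/9$, as observed by de Zeeuw [Ze, Thm. 2.1]. Thus $B\le\frac92M$, and (1) is at most
$$M+2\Big(M+\frac{9M}4\sum_{j\ge1}3^{-j}\Big)=\frac{21}4M.$$

**Case 2: $\mu>2n/3$.** Call the $k=n-\mu<\mu/2$ hyperplanes not containing $X_0$ *outer*, and the others *inner*. A flat in $L_2$ other than $X_0$ lies on at most one inner hyperplane. If it lies on $i$ outer ones, it accounts for at most $i\le1+\binom i2$ of the $k\mu$ inner–outer pairs. Summing over flats gives $k\mu\le M+\binom k2$. Hence
$$M\ge\tfrac34k\mu>\tfrac12kn.$$

Return to the proof of Theorem 4(c). Every block has length at most $\lceil n/2\rceil<\mu$, so no block counts $X_0$. Any other ridge counted by a block is the intersection of an outer hyperplane crossed in that block with another hyperplane crossed in that block.

By (4), depth $j$ of one gallery therefore costs at most
$$\frac{k(n-1)}{2\cdot3^j}\le\frac M{3^j}$$
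flips. The total is at most $M+2M\sum_{j\ge0}3^{-j}=4M$. ∎

## 7. Remaining questions

The best constant in Theorem 1(a) lies between $1$ and $5/2$, and I have not determined it. I do not know whether the logarithm in Theorem 1(b) can be removed, or whether Theorem 2 holds without insertions. The proofs use straight segments, so they do not cover non-realizable oriented matroids or abstract root systems with no linear realization.

## References

- [AD] M. Autord, P. Dehornoy, *On the distance between the expressions of a permutation*, European J. Combin. 31 (2010), 1829–1846.
- [BCL] S. Billey, H. Chau, K. Liu, *Affine higher Bruhat orders*, arXiv:2610.31795.
- [DG] P. Diaconis, R. L. Graham, *Spearman's footrule as a measure of disarray*, J. Roy. Statist. Soc. Ser. B 39 (1977), 262–268.
- [Dy] M. Dyer, *Groupoids, root systems and weak order I, II*, arXiv:1110.3217, arXiv:1110.3657.
- [GG] C. Gaetz, Y. Gao, *Diameters of graphs of reduced words and rank-two root subsystems*, arXiv:2105.08762.
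- [GHS] M. Gorelik, V. Hinich, V. Serganova, *Matsumoto theorem for skeleta*, arXiv:2310.13507.
- [HY] I. Heckenberger, H. Yamane, *A generalization of Coxeter groups, root systems, and Matsumoto's theorem*, Math. Z. 259 (2008), 255–276. Numbering follows the preprint arXiv:math/0610823.
- [Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge Univ. Press, 1990.
- [La] A. Langer, *Logarithmic orbifold Euler numbers of surfaces with applications*, Proc. London Math. Soc. 86 (2003), 358–396.
- [Ma] H. Matsumoto, *Générateurs et relations des groupes de Weyl généralisés*, C. R. Acad. Sci. Paris 258 (1964), 3419–3422.
- [Mo] G. Moussong, *Hyperbolic Coxeter groups*, Ph.D. thesis, Ohio State University, 1988.
- [RR] V. Reiner, Y. Roichman, *Diameter of graphs of reduced words and galleries*, Trans. Amer. Math. Soc. 365 (2013), 2779–2802.
- [Ti] J. Tits, *Le problème des mots dans les groupes de Coxeter*, Symposia Mathematica 1, Academic Press, 1969, 175–185.
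- [Ze] F. de Zeeuw, *Spanned lines and Langer's inequality*, arXiv:1802.08015.
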